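# Exact rates in point-free quantitative homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Gorb and Jiménez Bolaños bound annealed resolvent errors in homogenization from above by low-frequency spectral quantities. We determine these errors up to constant factors. For divergence-form operators with arbitrary symmetric, stationary, ergodic coefficients, the $L^2$ error is comparable to an explicit integral of the spectral measures of the corrector gradient and the flux. The constants depend only on dimension and ellipticity. For the Dirac operators that model topological Anderson insulators, we treat every bounded, centred, stationary potential with a finite range of dependence. Exactly three rates occur: $\varepsilon$, $\varepsilon(\log 1/\varepsilon)^{1/2}$ and, for generic disorder at the critical amplitude, $(\log1/\varepsilon)^{-1/2}$. In the abstract theory we remove the good-gauge hypothesis for all stationary systems of constant rank, and we show that without it the rate $\varepsilon^{1/2}$ can be attained.

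## 1. Introduction

### 1.1. The question

For random media on the whole space, resolvents need not converge almost surely in operator norm. Dang, Gorb and Jiménez Bolaños [DGJ] therefore measure the error in the annealed norm
$$\|\mathsf X\|_{\rm ann}:=\sup_{\|f\|_{L^2}\le1}\big(\mathbb E\|\mathsf Xf\|_{L^2}^2\big)^{1/2},$$
where $f$ is deterministic. Their Hilbert-space, or "point-free", theory bounds this error by the mass of a few spectral measures near zero. They prove matching lower bounds only under a spectral gap or in one dimension.

Three matters are left open there. The abstract rate drops from $\varepsilon$ to $\varepsilon^{1/2}$ unless a "good gauge" is assumed, and it is not decided whether this loss is real. For Dirac operators, only a narrow class of potentials is covered, at a rate that is not claimed to be optimal. For divergence-form operators, the density-of-states hypothesis is only shown to be sufficient.

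All three are instances of one question: *what is the error, up to constant factors, for a given medium?*

### 1.2. Main results

Let $\tau_x$, $x\in\mathbb R^d$, be a jointly measurable, ergodic, measure-preserving action on a standard probability space $\Omega$, with generators $D=(D_1,\dots,D_d)$. We identify $g\in L^2(\Omega)$ with the stationary field $g(\tau_x\omega)$. Let $\mu_g(B):=\|1_B(-iD)g\|^2$ be its spectral measure, and put
$$\|g\|_{-s,\varepsilon}^2:=\int\Big(\frac{\varepsilon^2}{\varepsilon^2+|\xi|^2}\Big)^{s}d\mu_g(\xi).$$
Theorems A, B and C sharpen the first three main theorems of [DGJ], in the same order.

**Theorem A (The error of an abstract system; Section 2).** In the setting of §2.1, let $\mathsf E_\varepsilon$ be the corrected error operator and $\mathsf N_su$ the residual of $u=\mathsf A_0^{-1}f$.

(i) Whenever the residual is defined,
$$\|\mathsf E_\varepsilon f\|\asymp\|(1+\mathsf J_\varepsilon)^{-1}\mathsf N_su\|\asymp\inf_{\Phi\in\mathcal D}\big(\varepsilon\|\Phi\|+\|\varepsilon\mathsf J_{\rm mac}\Phi+\mathsf J_{\rm mic}\Phi-\mathsf N_su\|\big).$$

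(ii) Let $\mathsf J=\sum_kJ_k\partial_k$ have constant rank, and let the medium be stationary, with corrector matrix $K$ and flux fluctuation $N$. Then
$$\sup\big\{\|\mathsf E_\varepsilon f\|:\|\mathsf A_0^{-1}f\|_{H^1}\le1\big\}\asymp\kappa_\varepsilon:=\|N\|_{-1,\varepsilon}+\sum_k\|J_kK\|_{-1,\varepsilon}.$$
Moreover $\|\mathsf E_\varepsilon f\|\lesssim\kappa_\varepsilon\|f\|$ for all $f\in\overline{\operatorname{ran}\mathsf J_0}$. For periodic media $\kappa_\varepsilon\lesssim\varepsilon$.

(iii) There is a periodic system with a spectral gap that satisfies all hypotheses of the $O(\varepsilon^{1/2})$ estimate of [DGJ, §3.4], and whose error on the source space is of exact order $\varepsilon^{1/2}$.

**Theorem B (Dirac operators; Section 4).** Let $W\not\equiv0$ be a bounded, centred, stationary field of Hermitian $2\times2$ matrices on $\mathbb R^2$, with a finite range of dependence. Put $c_W(y):=\mathbb E\operatorname{tr}(W(0)W(y))$ and $R(y):=\mathbb E[W(0)\sigma_3W(y)]$, where the $\sigma_j$ are the Pauli matrices. Define $\nu,\gamma_\varepsilon,\Theta,\delta_\varepsilon$ by the following table.

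| $\nu$ | condition | amplitude $\gamma_\varepsilon$ | $2\pi\Theta$ | rate $\delta_\varepsilon$ |
|---|---|---|---|---|
| 0 | $\int c_W\ne0$ | $(\log1/\varepsilon)^{-1/2}$ | $\int R$ | $(\log1/\varepsilon)^{-1/2}$ |
| 1 | $\int c_W=0\ne\int\lvert y\rvert^2c_W$ | $1$ | $-\int R\log\lvert y\rvert$ | $\varepsilon(\log1/\varepsilon)^{1/2}$ |
| 2 | $\int c_W=0=\int\lvert y\rvert^2c_W$ | $1$ | $-\int R\log\lvert y\rvert$ | $\varepsilon$ |

Let $m\in\mathbb R$, $\beta\in\mathbb R\setminus\{0\}$ and $0\not\equiv\rho\in W^{2,\infty}(\mathbb R^2;\mathbb R)$. Put $\mathsf H_*:=-i(\sigma_1\partial_1+\sigma_2\partial_2)+(m+\beta\Delta)\sigma_3$ and
$$\mathsf H_\varepsilon:=\mathsf H_*+\gamma_\varepsilon\varepsilon^{-1}\rho\,W(\cdot/\varepsilon),\qquad\mathsf H_0:=\mathsf H_*+\beta^{-1}\rho^2\Theta .$$
Then, for every $z\in\mathbb C\setminus\mathbb R$,
$$\|(\mathsf H_\varepsilon-z)^{-1}-(\mathsf H_0-z)^{-1}\|_{\rm ann}\asymp\delta_\varepsilon\qquad(\varepsilon\to0).$$

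**Theorem C (Divergence-form operators; Section 3).** Let $d\ge1$, and let $a$ be a real stationary matrix field with $\xi\cdot a\xi\ge\lambda|\xi|^2$ and $|a|\le\Lambda$. Let $\bar a$ be the homogenized matrix, $G$ the matrix whose columns are the corrector gradients, and $q:=a(I+G)-\bar a$. Put
$$\mathcal E_\varepsilon(a):=\big\|(1-\nabla\cdot a(\cdot/\varepsilon)\nabla)^{-1}-(1-\nabla\cdot\bar a\nabla)^{-1}\big\|_{\rm ann}.$$
The following hold for every $\varepsilon>0$, with constants depending only on $d,\lambda,\Lambda$.

(i) If $a$ is symmetric, then
$$\mathcal E_\varepsilon(a)^2\asymp\int\frac{\varepsilon^2}{\varepsilon^2+|\xi|^2}\,d\mu_G(\xi)+\int\frac{\varepsilon^4}{(\varepsilon^2+|\xi|^2)^2}\,d\mu_q(\xi).$$

(ii) In general, let $\phi^\varepsilon_j$ be the stationary solution of $\varepsilon^2\phi^\varepsilon_j=\nabla\cdot a(e_j+\nabla\phi^\varepsilon_j)$, and put $\mathcal K_\varepsilon(a):=\varepsilon\|\phi^\varepsilon\|+\|\operatorname{sym}(a(I+\nabla\phi^\varepsilon)-\bar a)\|_{-2,\varepsilon}$. Then
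$$\mathcal E_\varepsilon(a)+\mathcal E_\varepsilon(a^T)\asymp\mathcal K_\varepsilon(a)+\mathcal K_\varepsilon(a^T).$$

Corollary 3.4 derives from (i) necessary and sufficient conditions for every rate $\varepsilon^t$, $0<t\le1$.

### 1.3. What is new and what is known

- *Theorem A.* Part (i) is elementary. It shows that the error bound of [DGJ, §3.3] becomes an equivalence once its last two terms are kept inside one norm. The upper bound in (ii) is proved in [DGJ] for the scalar elliptic and Maxwell systems, with a gauge built separately for each. Part (iii) answers the question raised in [DGJ, §3.6].

- *Theorem B.* The rate $\varepsilon$ for periodic potentials is due to Bal and Dang [BD]; see also [B26]. For random potentials, [DGJ, §5.5] obtains $O(\varepsilon(\log1/\varepsilon)^{1/2})$ when $W$ has a bounded, curl-free antiderivative of finite range. All such potentials have $\nu=2$ (Remark 4.5), so that logarithm is never present. Bal [B26] compares lattice alloys having vanishing moments with configuration-dependent effective operators. He also computes the interface index for scalar disorder at the critical amplitude. That amplitude appears earlier for the heat equation in [B10].

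- *Theorem C.* The upper bound of [DGJ, §4.4] is comparable to $\|G\|_{-1,\varepsilon}+\|q\|_{-1,\varepsilon}$, and it is not sharp in general (Remark 3.5). Upper bounds through approximate correctors are classical; see [SZ] and its references. The optimal rates for the class of finite-range media are in [AKM, GO]. Precise asymptotics are known for periodic media [BS], in one dimension under mixing [BP, DGJ], and for fluctuations under strong decorrelation [DGO]. To our knowledge, a two-sided formula valid for each ergodic medium is new.

### 1.4. Relation to other approaches

**Operator methods.** We use the lift and the Schur-complement description of [DGJ]. Fibre methods for periodic first-order systems are developed in [CW]. The constant-rank condition is the one used in compensated compactness [M].

**Large-scale regularity.** Massive correctors go back to [PV], and second-order correctors are used for estimates in weak norms in [BFFO]. The random radius of §3.2 is a variant of the minimal radius of [AS, GNO]. Lemma 3.3 replaces the missing $H^2$ estimate for the heterogeneous operator. It is similar in spirit to the estimate in harmonic coordinates of [OZ] and to the paracontrolled ansatz of [GIP].

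**Singular potentials.** Removing a rough potential by a first corrector and a renormalized square is standard for the Anderson model [HL]. Lemma 4.1 uses test functions of small variance, as in the rigidity argument of [GP]. Its one-dimensional analogue is the description of degenerate $m$-dependent sums in [J].

### 1.5. Organization and reading guide

Part I proves Theorem A. Part II proves Theorem C and then Theorem B, and can be read independently of Part I. From Section 3, the Dirac argument uses only inequality (3.5). Part III records the limits of the results.

**Notational convention.** We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\langle h\rangle_B$ for the average over a ball $B$. For stationary fields, $\|\cdot\|$ and $\|\cdot\|_p$ are the norms of $L^2(\Omega)$ and $L^p(\Omega)$. For other functions on $\mathbb R^d$, $\|\cdot\|$ is the $L^2(\mathbb R^d)$ norm.

We put $\eta:=-iD/\varepsilon$, so that $\|g\|_{-s,\varepsilon}=\|\langle\eta\rangle^{-s}g\|$. Pointwise statements involving $\eta$ refer to a spectral representation in which $\eta$ is a multiplication operator. The kernel $\mathcal G$ of $(1-\Delta)^{-1}$ satisfies
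$$|\mathcal G(x)|+|\nabla\mathcal G(x)|+|x||\nabla^2\mathcal G(x)|\lesssim|x|^{1-d}e^{-|x|/2}\qquad(x\neq0).\tag{1.1}$$

# Part I. The Framework

## 2. Quantitative Theory: the Error Equivalence

### 2.1. Setting

We recall the axioms of [DGJ, §2.2].

- **(H1)** $\mathcal H=\mathcal H_{\rm mac}\oplus\mathcal H_{\rm flu}\oplus\mathcal H_{\rm gra}$, with orthogonal projections $\Pi_{\rm mac},\Pi_{\rm flu},\Pi_{\rm gra}$.
- **(H2)** $\mathsf J_{\rm mac}$ and $\mathsf J_{\rm mic}$ are skew-adjoint, and $\ker\mathsf J_{\rm mic}=\mathcal H_{\rm mac}\oplus\mathcal H_{\rm flu}$. The space $\mathcal H_{\rm mac}$ reduces $\mathsf J_{\rm mac}$, with part $\mathsf J_0$. The set $\mathcal H_{\rm flu}\cap\operatorname{dom}\mathsf J_{\rm mac}$ is dense in $\mathcal H_{\rm flu}$, and $\mathsf J_{\rm mac}$ maps it into $\mathcal H_{\rm gra}$.
- **(H3)** $\mathcal D:=\operatorname{dom}\mathsf J_{\rm mac}\cap\operatorname{dom}\mathsf J_{\rm mic}$ is a core for $\mathsf J_{\rm mic}$. The closure $\mathsf J_\varepsilon$ of $\mathsf J_{\rm mac}+\varepsilon^{-1}\mathsf J_{\rm mic}$ equals $\mathsf S_\varepsilon^{-1}\mathsf J\mathsf S_\varepsilon$, where $\mathsf J$ is skew-adjoint and $\mathsf S_\varepsilon$ is unitary and is the identity on $\mathcal H_{\rm mac}$.

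Let $\mathsf M$ be a bounded material operator, into which we absorb the spectral shift. Define
$$\mathsf M_{ff}=\Pi_{\rm flu}\mathsf M|_{\mathcal H_{\rm flu}},\qquad\mathsf K=-\mathsf M_{ff}^{-1}\Pi_{\rm flu}\mathsf M|_{\mathcal H_{\rm mac}},\qquad\mathsf M_0=\Pi_{\rm mac}\mathsf M(I+\mathsf K),$$
$$\mathsf A_\varepsilon=\mathsf J+\mathsf S_\varepsilon\mathsf M\mathsf S_\varepsilon^{-1},\qquad\mathsf A_0=\mathsf J_0+\mathsf M_0,\qquad\mathsf E_\varepsilon=\mathsf A_\varepsilon^{-1}-(I+\mathsf S_\varepsilon\mathsf K)\mathsf A_0^{-1}\ \text{ on }\mathcal H_{\rm mac}.$$
We assume that $\mathsf M_{ff}$, $\mathsf A_\varepsilon$ and $\mathsf A_0$ have inverses of norm at most $C_A$. This holds if $\operatorname{Re}\mathsf M\ge1/C_A$, and more generally under the multiplier hypothesis of [DGJ, §2.2]. Constants in this section depend on $C_A$ and $\|\mathsf M\|$, and in §2.2 also on the matrices $J_k$.

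Let $u=\mathsf A_0^{-1}f$, and suppose that $w=\mathsf Ku\in\operatorname{dom}\mathsf J_{\rm mac}$. The residual is
$$\mathsf N_su:=\mathsf M_0u-\mathsf M(u+w)-\mathsf J_{\rm mac}w .$$

*Proof of Theorem A(i).* Put $e=\mathsf S_\varepsilon^{-1}\mathsf E_\varepsilon f$ and $v=(1+\mathsf J_\varepsilon)^{-1}\mathsf N_su$. Since $\mathsf J_{\rm mic}(u+w)=0$, we have $(\mathsf J_\varepsilon+\mathsf M)e=\mathsf N_su$. Hence
$$v=e+(1+\mathsf J_\varepsilon)^{-1}(\mathsf M-1)e,\qquad e=v+(\mathsf J_\varepsilon+\mathsf M)^{-1}(1-\mathsf M)v,$$
and $\|e\|\asymp\|v\|$.

The operators $(1+\mathsf J_\varepsilon)^{-1}$ and $(1+\mathsf J_\varepsilon)^{-1}\mathsf J_\varepsilon$ are contractions. So $\|v\|\le\varepsilon\|\Phi\|+\|\varepsilon\mathsf J_\varepsilon\Phi-\mathsf N_su\|$ for all $\Phi\in\mathcal D$. As $\varepsilon\Phi\to v$ in the graph norm of $\mathsf J_\varepsilon$, the right side tends to $2\|v\|$. ∎

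### 2.2. Systems of constant rank

Let $J_1,\dots,J_d$ be Hermitian $n\times n$ matrices such that $J(\xi)=\sum_k\xi_kJ_k$ has the same rank for all $\xi\ne0$. On $\mathcal H=L^2(\mathbb R^d\times\Omega;\mathbb C^n)$ take
$$\mathsf J=\mathsf J_{\rm mac}=\sum_kJ_k\partial_k,\qquad\mathsf J_{\rm mic}=\sum_kJ_kD_k,\qquad(\mathsf S_\varepsilon U)(x,\omega)=U(x,\tau_{x/\varepsilon}\omega).$$
Let $\mathcal H_{\rm mac}$ consist of the fields independent of $\omega$, and let $\mathsf M$ be multiplication by a matrix $M(\omega)$.

After a Fourier transform in $x$, $\mathsf J_\varepsilon$ is multiplication by $iJ(\xi+\eta)$. Vectors of bounded spectral support form a common core, which gives (H3). The projection $P(\eta)$ onto $\ker J(\eta)$ is smooth for $\eta\ne0$. Differentiating $J(\eta)P(\eta)=0$ gives $P(\eta)J(\xi)P(\eta)=0$, which is the mapping property in (H2).

The corrector is $\mathsf Ku=K(\omega)u(x)$, with $K\in L^2(\Omega)$ and $J(\eta)K=0$. The flux fluctuation $N:=M(I+K)-\mathsf M_0$ takes values in $\operatorname{ran}J(\eta)$. The residual is defined for every $u\in H^1$, and its symbol is $-N-iJ(\xi)K$.

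*Proof of Theorem A(ii).* Put $\zeta=\xi+\eta$ and $\mathsf R(\zeta)=(1+iJ(\zeta))^{-1}$. By part (i), the supremum in (ii) is comparable to $\sup_\xi\langle\xi\rangle^{-1}\|T(\xi)\|$, where
$$T(\xi):=\mathsf R(\zeta)\big(N+iJ(\xi)K\big)\in L^2(\Omega)$$
depends continuously on $\xi$. By constant rank, the nonzero eigenvalues of $J(\zeta)$ have modulus $\asymp|\zeta|$. Hence
$$|\mathsf R(\zeta)w|\asymp\langle\zeta\rangle^{-1}|w|\qquad\text{for }w\in\operatorname{ran}J(\zeta).\tag{2.1}$$

1. *Upper bound.* Write $N=J(\eta)N'=(J(\zeta)-J(\xi))N'$ with $|N'|\lesssim|N|/|\eta|$. Then
$$|\mathsf R(\zeta)N|\lesssim\min\{1,\langle\xi\rangle/|\eta|\}\,|N|\lesssim\langle\xi\rangle\langle\eta\rangle^{-1}|N|.$$
Next, $J(\xi)K=J(\zeta)K$, so (2.1) gives
$$|\mathsf R(\zeta)J(\xi)K|\lesssim\frac{\min\{|\xi|,|\zeta|\}}{\langle\zeta\rangle}\sum_k|J_kK|\lesssim\frac{\langle\xi\rangle}{\langle\eta\rangle}\sum_k|J_kK|.$$
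Thus $\|T(\xi)\|\lesssim\langle\xi\rangle\kappa_\varepsilon$.

2. *Lower bound.* By (2.1), $\|T(0)\|\asymp\|N\|_{-1,\varepsilon}$. At $\xi=e_k$ we have $\langle\zeta\rangle\asymp\langle\eta\rangle$. So (2.1) and step 1 give $\|J_kK\|_{-1,\varepsilon}\lesssim\|T(e_k)\|+\|N\|_{-1,\varepsilon}$.

3. *Data in $L^2$.* If $f\in\overline{\operatorname{ran}\mathsf J_0}$, then $\hat f=iJ(\xi)h$ with $|h|\lesssim|\hat f|/|\xi|$, and $\hat u=h-(iJ(\xi)+\mathsf M_0)^{-1}\mathsf M_0h$. Together with $\|u\|\le C_A\|f\|$, this gives $\|u\|_{H^1}\lesssim\|f\|$. Finally, in a $\mathbb Z^d$-periodic medium $|\eta|\ge2\pi/\varepsilon$ on mean-zero fields. ∎

### 2.3. Sharpness of the square root

The estimate $\|\mathsf E_\varepsilon|_{\mathcal H_{\rm src}}\|\lesssim\varepsilon^{1/2}$ is proved in [DGJ, §3.4] for a closed subspace $\mathcal H_{\rm src}\subset\mathcal H_{\rm mac}$ under three conditions.

- **(G1)** $\mathsf J_{\rm mic}$ is bounded below on $\mathcal H_{\rm gra}$.
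- **(Q1)** The projections $1_{[-R,R]}(-i\mathsf J_0)$ preserve $\mathcal H_{\rm src}$.
- **(G2)** $\|\mathsf N_su\|+\|\mathsf J_{\rm mac}\mathsf J_{\rm mic}^{-1}\mathsf N_su\|\lesssim\|f\|+\|\mathsf J_0f\|$ for $f\in\mathcal H_{\rm src}\cap\operatorname{dom}\mathsf J_0$.

*Proof of Theorem A(iii).* On $L^2(\mathbb R^2\times\mathbb T;\mathbb C^2)$ take $(\mathsf S_\varepsilon U)(x,y)=U(x,y+x_1/\varepsilon)$ and
$$\mathsf J_{\rm mac}=\begin{pmatrix}\partial_1&\partial_2\\\partial_2&0\end{pmatrix},\qquad\mathsf J_{\rm mic}=\begin{pmatrix}\partial_y&0\\0&0\end{pmatrix},\qquad\mathsf M=\begin{pmatrix}1&0\\0&1/a\end{pmatrix},\qquad a=1+\tfrac12\cos2\pi y.$$
This is a heat equation whose conductivity oscillates in the time variable $x_1$. The spaces $\mathcal H_{\rm gra}$ and $\mathcal H_{\rm flu}$ consist of the mean-zero first and second components, respectively. So (H1)–(H3) and (G1) hold, and $\mathsf M$ is coercive. For $u=(u_1,u_2)$ one finds
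$$\mathsf Ku=(0,(a-1)u_2),\qquad\mathsf M_0=I,\qquad\mathsf N_su=-\tfrac12\cos(2\pi y)\,(\partial_2u_2,0).$$

Let $\vartheta(\xi)$ be the eigenvalue of largest modulus of $\left(\begin{smallmatrix}\xi_1&\xi_2\\\xi_2&0\end{smallmatrix}\right)$, so that $|\vartheta|\asymp|\xi|$. Let $\mathcal H_{\rm src}$ consist of those $f$ for which $\hat f(\xi)$ is parallel to the eigenvector $(\vartheta,\xi_2)$. Then (Q1) holds. Also $\hat u=\hat f/(1+i\vartheta)$, so $\|u\|_{H^2}\lesssim\|f\|+\|\mathsf J_0f\|$, which gives (G2).

Let $\hat f$ be supported in $\{0<\xi_1<1,\ \varepsilon^{-1/2}<\xi_2<2\varepsilon^{-1/2}\}$. Then $\|\partial_2u_2\|\asymp\|f\|$. On the modes $e^{\pm2\pi iy}$, the operator $(1+\mathsf J_\varepsilon)^{-1}$ sends $(1,0)$ to
$$\frac{(1,-i\xi_2)}{1+\xi_2^2+i(\xi_1\pm2\pi/\varepsilon)},$$
which has modulus $\asymp\varepsilon^{1/2}$. By part (i), $\|\mathsf E_\varepsilon f\|\asymp\varepsilon^{1/2}\|f\|$. ∎

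# Part II. Applications

## 3. Dissipative Media: Divergence-Form Operators

### 3.1. Correctors and residual fields

Constants in this section depend only on $d,\lambda,\Lambda$. Replacing $\tau_x$ by $\tau_{x/\varepsilon}$, we may assume $\varepsilon=1$, and we drop $\varepsilon$ from the notation.

We recall some standard facts [JKO]. The column $G_j$ lies in the closure $L^2_{\rm pot}$ of the stationary gradients, and $q_j\perp L^2_{\rm pot}$. The matrix $\bar a$ is bounded and elliptic, and $a^T$ homogenizes to $\bar a^T$.

Put $L=1-\nabla\cdot a\nabla$ and $L_0=1-\nabla\cdot\bar a\nabla$. Let $\phi_j\in H^1(\Omega)$ be the massive corrector, and define
$$F_j=a(e_j+\nabla\phi_j),\qquad Q=F-\bar a,\qquad S=\operatorname{sym}Q,\qquad\psi=(1-\Delta)^{-1}S.$$
Thus $\nabla\cdot F_j=\nabla\cdot Q_j=\phi_j$. Primes denote the same objects for $a^T$. Put
$$\mathcal K_1:=\|\phi\|+\|\phi'\|,\qquad\mathcal K:=\mathcal K_1+\|\psi\|+\|\psi'\|.$$
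Theorem C(ii) states that $\mathcal E(a)+\mathcal E(a^T)\asymp\mathcal K$. With summation over repeated indices, the product rule gives, for $h\in H^2_{\rm loc}$,
$$L(h+\phi\cdot\nabla h)=L_0h-S:\nabla^2h-\nabla\cdot(\phi_ja\nabla\partial_jh).\tag{3.1}$$

An energy estimate based on (3.1) controls the error by $\|\phi\|+\|S\|_{-1}$. The main task is to replace $\|S\|_{-1}$ by $\|S\|_{-2}$, although $L^{-1}$ does not map $L^2$ into $H^2$.

### 3.2. A random radius

**Lemma 3.1 (Pointwise bounds).** Almost surely $\phi,\psi,\nabla\psi$ are continuous and bounded by a constant. For all $z\in\mathbb R^d$ and $s>0$,
$$|\phi(z)|\lesssim s+\langle|\phi|\rangle_{B_s(z)},\tag{3.2}$$
$$|\phi(z)|+|\psi(z)|+|\nabla\psi(z)|\lesssim s+s^{-1}\langle|\phi|+|\psi|\rangle_{B_s(z)}.\tag{3.3}$$

*Proof.* We use the De Giorgi–Nash–Moser estimate in the following form ([GT, Theorem 8.24]; see [HaL, Chapter 4] for the passage from $L^2$ to $L^1$). There is $\alpha\in(0,1)$ such that, if $cv-\nabla\cdot a\nabla v=\nabla\cdot b$ in $B_1$ with $0\le c\le1$, then
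$$\|v\|_{C^\alpha(B_{1/2})}\lesssim\|v\|_{L^1(B_1)}+\|b\|_{L^\infty}.$$

1. *The corrector.* Let $s\le1$ and $m:=s+\langle|\phi|\rangle_{B_s(z)}$. Apply the estimate to $s^{-1}\phi_j(z+s\,\cdot)$. On $B_{s/2}(z)$ this gives $|\phi|\lesssim m$ and $|\phi(x)-\phi(z)|\lesssim(|x-z|/s)^\alpha m$. Caccioppoli's inequality then gives
$$\langle1+|\nabla\phi|^2\rangle_{B_t(z)}^{1/2}\lesssim t^{-1}(t/s)^\alpha m\qquad(t\le s/4).$$
Summing over dyadic $t$, we get
$$\int_{B_{s/4}(z)}|x-z|^{1-d}|S(x)|\,dx\lesssim m.\tag{3.4}$$

2. *Uniform bounds.* Test the corrector equation with $e^{-c|x-z|}\phi_j$, where $c>0$ is small. The integrals are almost surely finite, because they have finite expectation. This yields $\int_{B_1(z)}|\phi|^2\lesssim1$. Step 1 with $s=1$, and (1.1), now show that $\phi$, $\psi=\mathcal G*S$ and $\nabla\psi$ are bounded. The last two are continuous because the part of (3.4) over $B_t(z)$ is $O(t^\alpha)$, uniformly in $z$. In particular, (3.2) and (3.3) hold for $s\ge1$.

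3. *The field $\psi$.* Let $s\le1$, and let $\chi$ be a cutoff for $B_{s/8}(z)$ in $B_{s/4}(z)$. Then
$$\chi\psi=\mathcal G*\big(\chi S-2\nabla\cdot(\psi\nabla\chi)+\psi\Delta\chi\big).$$
Evaluate this and its gradient at $z$. By (1.1) and (3.4), $|\psi(z)|+|\nabla\psi(z)|\lesssim m+s^{-1}\langle|\psi|\rangle_{B_s(z)}$. ∎

We also need a weighted energy inequality. Let $v\in H^1_{\rm loc}$ be a bounded solution of $v-\nabla\cdot a\nabla v=\nabla\cdot b$, with $|b|\lesssim1$. Testing with $\theta^2v$ gives
$$\|\theta\nabla v\|\lesssim\|\theta\|+\|v\nabla\theta\|.\tag{3.5}$$
By truncation, this holds for all real $\theta\in H^1(\mathbb R^d)$. If $v$ and $b$ are stationary, it holds in the same way for $\theta\in H^1(\Omega)$.

**Lemma 3.2 (Lipschitz majorants).**

(i) There is a stationary $1$-Lipschitz field $\varrho$ with $|\phi|+|\phi'|\le\varrho\lesssim1$ and
$$\|\varrho\,(1+|\nabla\phi|+|\nabla\phi'|)\|\lesssim\mathcal K_1.$$

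(ii) $\|Q-Q'^T\|_{-1}\lesssim\mathcal K_1$.

(iii) For $\delta,r_0\in(0,1)$ there is a stationary $\delta$-Lipschitz field $r$ with
$$r_0\le r\le C_\delta,\qquad|\phi'|+|\psi'|+|\nabla\psi'|\le\delta r,\qquad\|r^2S\|\le C_\delta(\mathcal K+r_0^2).$$

*Proof.* Let $\mathcal Mh(x)=\sup_s\langle|h|\rangle_{B_s(x)}$. For stationary $h$, Wiener's maximal inequality [W] gives $\|\mathcal Mh\|\lesssim\|h\|$. Also
$$\langle|h|\rangle_{B_s(z)}\le(1+|x-z|/s)^d\,\mathcal Mh(x).$$

(i) Put $m=|\phi|+|\phi'|$ and $\varrho(x)=\sup_z(m(z)-|x-z|)$. Use (3.2) with $s=c|x-z|$ and $c$ small. This gives $\varrho\lesssim\mathcal Mm$, so $\|\varrho\|\lesssim\mathcal K_1$. Now apply (3.5) to $\phi_j$ and $\phi_j'$ with $\theta=\varrho$.

(ii) Expand $(e_i+\nabla\phi_i')\cdot a(e_j+\nabla\phi_j)$ in two ways:
$$F_{ij}+\nabla\cdot(\phi_i'F_j)-\phi_i'\phi_j=F'_{ji}+\nabla\cdot(\phi_jF_i')-\phi_j\phi_i'.$$
Hence $Q_{ij}-Q'_{ji}=\nabla\cdot(\phi_jF_i'-\phi_i'F_j)$, and (i) applies.

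(iii) Put $m=|\phi'|+|\psi'|+|\nabla\psi'|$, $h=|\phi'|+|\psi'|$ and
$$r(x)=r_0+\sup_z\big(\delta^{-1}m(z)-\delta|x-z|\big).$$
Use (3.3) with $s=(\mathcal Mh(x))^{1/2}+c\delta^2|x-z|$ and $c$ small. This gives
$$m(z)\le\delta^2|x-z|+C_\delta(\mathcal Mh(x))^{1/2}.$$
(If $\mathcal Mh(x)=0$, then $m\equiv0$.) Hence $r^2\le2r_0^2+C_\delta\mathcal Mh$, and $\|r^2\|\le C_\delta(\mathcal K+r_0^2)$. Finally, (3.5) with $\theta=r^2$ gives $\|r^2\nabla\phi\|\le C_\delta(\|r^2\|+\|\phi\|)$. ∎

### 3.3. A substitute for $H^2$ regularity

The next lemma concerns one realization of the medium.

**Lemma 3.3 (Decomposition of solutions).** There is $\delta=\delta(d,\lambda,\Lambda)>0$ with the following property. Let $r$ be $\delta$-Lipschitz and bounded between two positive constants, and assume $|\phi|+|\psi|+|\nabla\psi|\le\delta r$. Then for every $g\in L^2(\mathbb R^d)$ there are $v,h$ with
$$L^{-1}g=v+h+\phi\cdot\nabla h,\qquad\|r^{-2}v\|+\|h\|_{H^2}\lesssim\|g\|.$$
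The constant does not depend on $r$.

*Proof.* Let $X$ be $H^1(\mathbb R^d)$ with the norm $\|w\|_X^2=\|w\|^2+\|rw\|^2+\|r\nabla w\|^2$. We construct an approximate inverse of $L$ on $X^*$. Let $g\in X^*$.

1. *Smoothing at scale $r$.* Let $v\in H^1$ solve $(L+r^{-2})v=g$, and put $g_1=r^{-2}v$. Testing with $g_1$ gives
$$\|r^{-2}v\|^2+\|r^{-1}v\|^2+\lambda\|r^{-1}\nabla v\|^2\le2\Lambda\delta\|r^{-2}v\|\|r^{-1}\nabla v\|+\|g\|_{X^*}\|g_1\|_X.$$
Since $r\nabla g_1=r^{-1}\nabla v-2r^{-2}v\nabla r$, we get $\|g_1\|_X\lesssim\|g\|_{X^*}$ for small $\delta$.

2. *The homogenized problem.* Let $h=L_0^{-1}g_1\in H^3$. Then $\|h\|_{H^2}\lesssim\|g_1\|$. The function $H=\partial_i\partial_jh$ solves $L_0H=\partial_i(\partial_jg_1)$. Testing with $r^2H$ gives
$$\|rH\|^2+\lambda\|r\nabla H\|^2\le C\delta\|H\|\|r\nabla H\|+\|r\nabla g_1\|\big(\|r\nabla H\|+2\delta\|H\|\big).$$
Hence $\|\nabla^2h\|_X\lesssim\|g\|_{X^*}$.

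3. *The remainder.* Put $\mathsf Tg=v+h+\phi\cdot\nabla h$. This lies in $H^1$, by (3.5) with $\theta=\partial_jh$. By (3.1), $L\mathsf Tg=g-\mathsf Rg$, where
$$\mathsf Rg=S:\nabla^2h+\nabla\cdot(\phi_ja\nabla\partial_jh).$$
Insert $S=\psi-\Delta\psi$ and integrate by parts. For $w\in C_c^\infty$ we obtain
$$|\langle\mathsf Rg,w\rangle|\lesssim\delta\int r\big(|\nabla^2h||w|+|\nabla^2h||\nabla w|+|\nabla^3h||w|\big)\lesssim\delta\|\nabla^2h\|_X\|w\|_X.$$
So $\|\mathsf R\|_{X^*\to X^*}\le\frac12$ for small $\delta$, and $L^{-1}=\mathsf T(I-\mathsf R)^{-1}$. Apply steps 1 and 2 to $(I-\mathsf R)^{-1}g$, and use $\|g\|_{X^*}\le\|g\|$. ∎

### 3.4. The upper bound

We prove $\mathcal E(a)\lesssim\mathcal K$; the same proof applies to $a^T$. Let $\|f\|\le1$, $u=L^{-1}f$, $u_0=L_0^{-1}f$ and $p=S:\nabla^2u_0$. Then $\|u_0\|_{H^2}\lesssim1$. For $g$ stationary and $h$ deterministic we have $\mathbb E\|gh\|^2=\|g\|^2\|h\|^2$. So (3.1) and the energy estimate give
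$$\mathbb E\|u-u_0\|^2\lesssim\|\phi\|^2+\mathbb E\|L^{-1}p\|^2.$$

1. *Duality.* Apply Lemma 3.3 to the adjoint $L'$, with the radius $r$ of Lemma 3.2(iii). Almost surely,
$$\|L^{-1}p\|\lesssim\|r^2p\|+\|\phi'p\|+\|(1-\Delta)^{-1}p\|.$$
By Lemma 3.2, the first two terms are $O(\mathcal K+r_0^2)$ in $L^2(\Omega)$.

2. *The constant-coefficient term.* The lift $\mathsf S_1^{-1}$, followed by the Fourier transform in $x$, turns $-i\nabla$ into $\zeta=\xi+\eta$. Hence
$$\mathbb E\|(1-\Delta)^{-1}p\|^2=\int|\hat u_0(\xi)|^2\,\|\langle\zeta\rangle^{-2}\,\xi\cdot S\xi\|^2\,d\xi .$$
It suffices to bound the norm in the integrand by $C\langle\xi\rangle^2\mathcal K$.

Where $|\eta|>2|\xi|$ we have $\langle\zeta\rangle\ge\langle\eta\rangle/2$. This region contributes at most $C|\xi|^2\|S\|_{-2}$.

Where $|\eta|\le2|\xi|$, expand $\xi\cdot S\xi=\zeta\cdot S\zeta-2\zeta\cdot S\eta+\eta\cdot S\eta$. Since $i\eta\cdot Q_j=\phi_j$, this gives
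$$\langle\zeta\rangle^{-2}|\xi\cdot S\xi|\le|S|+2|S\eta|+|\eta||\phi|.$$
Moreover $\|S\eta\|_{-2}\lesssim\mathcal K_1$, by Lemma 3.2(ii) and the equations for $\nabla\cdot Q_j$ and $\nabla\cdot Q_j'$. Since $\langle\eta\rangle\lesssim\langle\xi\rangle$ in this region, it contributes at most $C\langle\xi\rangle^2\mathcal K$.

Letting $r_0\to0$ proves the upper bound. ∎

### 3.5. The lower bound

1. *Polynomial data.* Let $P$ be a polynomial of degree at most two. Let $\Psi_P\in H^1(\Omega)$ solve
$$L\Psi_P=S:\nabla^2P+\nabla\cdot(\phi_ja\nabla\partial_jP).$$
By (3.1), $L(\phi\cdot\nabla P+\Psi_P)=(L_0-L)P$. Choose $u_0\in C_c^\infty$ equal to $P$ on $B_{2R}$, and put $u=L^{-1}L_0u_0$. Then $L(u-u_0)=(L_0-L)u_0$, so
$$v:=\phi\cdot\nabla P+\Psi_P-(u-u_0)$$
solves $Lv=0$ in $B_{2R}$. Test this with $\chi^2v$ for a cutoff $\chi$, and keep the zeroth-order term. We get $\|v\|_{L^2(B_R)}\lesssim R^{-1}\|v\|_{L^2(B_{2R})}$.

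For $P=x_j$ we have $\Psi_P=0$. Taking expectations and using stationarity,
$$\|\phi_j\|\le CR^{-1}\|\phi_j\|+C_R\,\mathcal E(a).$$
Fixing $R$ large gives $\|\phi\|\lesssim\mathcal E(a)$. For $P=x_ix_j$, the same argument gives $\|\Psi_P\|\lesssim\mathcal E(a)+\|\phi\|$. By the energy estimate, $\|\Psi_P-2L^{-1}S_{ij}\|\lesssim\|\phi\|$. Therefore
$$\|\phi\|+\|L^{-1}S\|\lesssim\mathcal E(a).\tag{3.6}$$

2. *From $L^{-1}S$ to $\psi$.* Let $g$ be an entry of $S$, and $\Psi=L^{-1}g\in H^1(\Omega)$. Since $F_k'\cdot\nabla\Psi=(e_k+\nabla\phi_k')\cdot a\nabla\Psi$, the product rule gives
$$e_k\cdot a\nabla\Psi=\nabla\cdot(\Psi F_k'-\phi_k'a\nabla\Psi)-\phi_k'g.$$
Insert this into $g=\Psi-\nabla\cdot a\nabla\Psi$. With $\varrho$ from Lemma 3.2(i),
$$\|g\|_{-2}\lesssim\|\Psi\|+\|\Psi\nabla\phi'\|+\|\varrho\nabla\Psi\|+\|\varrho g\|.$$
The last term is $O(\mathcal K_1)$. Testing $L\Psi=g$ with $\varrho^2\Psi$ gives $\|\varrho\nabla\Psi\|\lesssim\|\Psi\|+\|\varrho g\|$. Inequality (3.5) with $\theta=\Psi$ gives $\|\Psi\nabla\phi'\|\lesssim\|\Psi\|+\|\varrho\nabla\Psi\|$. Hence
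$$\|\psi\|\lesssim\|L^{-1}S\|+\mathcal K_1.$$

Combining this and (3.6) with their analogues for $a^T$ gives $\mathcal K\lesssim\mathcal E(a)+\mathcal E(a^T)$. Theorem C(ii) is proved. ∎

### 3.6. Symmetric coefficients and consequences

*Proof of Theorem C(i).* Now $Q'=Q$. Part (ii) and Lemma 3.2(ii) give $\mathcal E(a)\asymp\|\phi\|+\|Q\|_{-2}$. Put $Z=G-\nabla\phi$, so that $q-Q=aZ$. We prove
$$\|\phi\|+\|Z\|\lesssim\|G\|_{-1},\qquad\|Z\|\lesssim\|\phi\|+\|Q\|_{-2}.\tag{3.7}$$

For the first bound, put $\chi=-(1-\Delta)^{-1}\nabla\cdot G_j$ and $b=G_j-\nabla\chi=(1-\Delta)^{-1}G_j$. Then $\|\chi\|^2+\|b\|^2=\|G_j\|_{-1}^2$, and
$$L(\phi_j-\chi)=-\chi-\nabla\cdot ab.$$
The energy estimate gives the claim.

For the second, let $\Pi_{\rm pot}$ be the projection onto $L^2_{\rm pot}$. Since $Z_j\in L^2_{\rm pot}\perp q_j$,
$$\lambda\|Z_j\|^2\le-\mathbb E[Z_j\cdot Q_j]\le\|Z_j\|\,\|\Pi_{\rm pot}Q_j\|.$$
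The part of $\Pi_{\rm pot}Q_j$ with $|\eta|\le1$ has norm at most $2\|Q\|_{-2}$. For $|\eta|>1$ we have $|\Pi_{\rm pot}Q_j|=|\phi_j|/|\eta|\le|\phi_j|$. This proves (3.7).

Since also $\|G\|_{-1}\le\|\phi\|+\|Z\|$, we conclude that $\|\phi\|+\|Q\|_{-2}\asymp\|G\|_{-1}+\|q\|_{-2}$. ∎

**Corollary 3.4 (Characterization of rates).** Let $a$ be symmetric, and let $\varepsilon\to0$.

(i) For $0<t<1$, $\mathcal E_\varepsilon(a)=O(\varepsilon^t)$ if and only if $(\mu_G+\mu_q)(B_s)=O(s^{2t})$.

(ii) $\mathcal E_\varepsilon(a)=O(\varepsilon)$ if and only if the corrector has a stationary version in $L^2(\Omega)$ and $\mu_q(B_s)=O(s^2)$.

(iii) $\liminf\mathcal E_\varepsilon(a)/\varepsilon>0$ unless the columns of $a$ are divergence-free. Also $\liminf\mathcal E_\varepsilon(a)/\varepsilon^2>0$ unless $a$ is constant.

*Proof.* Both weights in Theorem C(i) are at least $\frac14$ on $B_\varepsilon$. Outside $B_{2^k\varepsilon}$ they are at most $4^{-k}$ and $16^{-k}$, respectively. Summing over dyadic shells proves (i), and the part of (ii) that concerns $q$.

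Next, $\varepsilon^{-2}\|G\|_{-1,\varepsilon}^2$ increases to $\int|\xi|^{-2}d\mu_G$. This is finite exactly when $G$ is the gradient of a field in $L^2(\Omega)$, and zero exactly when $G=0$. Likewise $\varepsilon^{-4}\|q\|^2_{-2,\varepsilon}$ increases as $\varepsilon\downarrow0$. Finally, $G=0$ means $\nabla\cdot ae_j=0$ for all $j$, and then $q=a-\bar a$. ∎

**Remark 3.5.** Part (i) shows that the density-of-states hypothesis of [DGJ] is necessary for exponents below $2$. By part (iii), the known rate $\varepsilon$ for finite-range media in $d\ge3$ is attained by every nonconstant scalar coefficient.

The weaker norm on $q$ matters. Let $a=\operatorname{diag}(1,2+h'(x_1))$, where $h$ is a bounded, centred, stationary process of finite range, with $|h'|\le1$ and with covariance of nonzero integral. Then $G=0$ and $\mu_q(B_s)\asymp s^3$ for small $s$. So $\mathcal E_\varepsilon(a)\asymp\varepsilon^{3/2}$, whereas $\|q\|_{-1,\varepsilon}\asymp\varepsilon$.

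## 4. Conservative Chiral Media: Dirac Operators

### 4.1. Setting and a sum rule

Constants may now depend on $W,\rho,m,\beta,z$, but not on $\varepsilon$, which is small. We write $\gamma=\gamma_\varepsilon$ and $\delta=\delta_\varepsilon$. Let $\mathcal F_U$ be the $\sigma$-algebra generated by $W(y)$, $y\in U$. Finite range means that, for some $\ell$, $\mathcal F_U$ and $\mathcal F_{U'}$ are independent whenever $\operatorname{dist}(U,U')\ge\ell$.

Since $c_W$ is even and compactly supported, $\mu_W$ has a bounded, smooth, even density $s\ge0$. If $\nu=0$, then $s(0)>0$. If $\nu=1$, then $s(0)=0$ and $\nabla^2s(0)\ne0$. If $\nu=2$, then $\nabla^2s(0)$ is nonnegative and traceless, so $s(\xi)=O(|\xi|^4)$.

We write $W_a$ for the real components of $W$ in the Pauli basis. Let $c_4(y_1,\dots,y_4)$ denote any joint cumulant of $W_{a_1}(y_1),\dots,W_{a_4}(y_4)$. It is bounded, and it vanishes unless all $|y_i-y_j|\le3\ell$.

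**Lemma 4.1 (A bounded antiderivative is automatic).** Let $\nu\ge1$.

(i) If $U$ is bounded and $Y$ is bounded and $\mathcal F_U$-measurable, then $\int\mathbb E[YW(y)]\,dy=0$. In particular $\int R=0$, and $c_4$ integrates to zero in each variable.

(ii) Almost surely $W=\nabla\cdot b$ for a field $b$ with $|b|\le C$, where $C$ is deterministic.

*Proof.* (i) In two dimensions there are cutoffs $\chi_n\in C_c^\infty$, equal to $1$ on $B_n$, with $\|\nabla\chi_n\|\to0$. Since $s(\xi)\lesssim|\xi|^2$, we have $\int W\chi_n\to0$ in $L^2(\Omega)$. The function $\mathbb E[YW(y)]$ vanishes outside the $\ell$-neighbourhood $U^+$ of $U$. So its integral equals $\lim_n\mathbb E[Y\int W\chi_n]=0$. As a function of any one variable, $c_4$ has the form $\mathbb E[YW_a(y)]$.

(ii) By (i), $\mathbb E[\int_{U^+}W\mid\mathcal F_U]=0$. That is,
$$\int_UW=-\mathbb E\Big[\int_{U^+\setminus U}W\,\Big|\,\mathcal F_U\Big].$$
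Hence, almost surely, $|\int_UW|\le C\operatorname{Per}(U)$ for all finite unions $U$ of unit lattice squares.

Let $k\in C_c^\infty$ be real, and let $\bar k$ be obtained by averaging $k$ over each lattice square. Both $\|k-\bar k\|_{L^1}$ and the total variation of $\bar k$ are $O(\|\nabla k\|_{L^1})$. The coarea formula for $\bar k$ therefore gives $|\int Wk|\le C\|\nabla k\|_{L^1}$. The Hahn–Banach theorem now provides $b$. ∎

### 4.2. Two correctors

Define the stationary matrix fields
$$V=\gamma\varepsilon^{-1}W(\cdot/\varepsilon),\qquad\varphi=(1-\Delta)^{-1}V,$$
$$\Gamma=\varphi\sigma_3\varphi+\partial_k\varphi\,\sigma_3\,\partial_k\varphi,\qquad\psi=(1-\Delta)^{-1}(\Gamma-\Theta).$$
For fixed $\varepsilon$, the fields $\varphi,\psi$, their gradients and their Laplacians are bounded.

**Lemma 4.2 (First corrector).** We have $\|\varphi\|_4\lesssim\delta$. For each $p<\infty$, the fields $\varphi,\nabla\varphi,\Gamma,\psi,\nabla\psi$ are bounded in $L^p(\Omega)$, uniformly in $\varepsilon$.

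*Proof.* The behaviour of $s$ at zero gives, in each of the three cases,
$$\|\varphi\|_2^2=\gamma^2\int s(\varepsilon\xi)\langle\xi\rangle^{-4}\,d\xi\asymp\delta^2.\tag{4.1}$$
Also $\varphi(0)=\gamma\varepsilon\int kW$, with $k(y)=\mathcal G(\varepsilon y)$. The bounds on $\Gamma,\psi,\nabla\psi$ follow from those on $\varphi,\nabla\varphi$, because $\mathcal G,\nabla\mathcal G\in L^1$.

1. *The case $\nu=0$.* Split the unit lattice squares $\square$ into finitely many $\ell$-separated families. Hoeffding's inequality gives, for any kernel $h$,
$$\Big\|\int hW\Big\|_p\le C_p\Big(\sum_\square\|h\|_{L^1(\square)}^2\Big)^{1/2}\le C_p\|h\|.\tag{4.2}$$
Hence $\|\varphi\|_p\le C_p\gamma$. The kernel of $\nabla\varphi(0)$ is bounded by $C\gamma|y|^{-1}e^{-\varepsilon|y|/2}$. So $\|\nabla\varphi\|_p\le C_p\gamma(\log1/\varepsilon)^{1/2}=C_p$.

2. *The case $\nu\ge1$.* By Lemma 4.1(ii),
$$\varphi-\Delta\varphi=\nabla\cdot\big(b(\cdot/\varepsilon)\big),\qquad|b|\le C.\tag{4.3}$$
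So $|\varphi|\le C$, and the interior Calderón–Zygmund estimate gives $\|\nabla\varphi\|_{L^p(B_1)}\le C_p$ almost surely. By stationarity, $\|\nabla\varphi\|_p\le C_p$.

The fourth cumulant of a component $\varphi_a(0)$ is $\varepsilon^4\int kT$, where
$$T(y)=\int c_4(y,y_2,y_3,y_4)\,k(y_2)k(y_3)k(y_4)\,dy_2\,dy_3\,dy_4.$$
By Lemma 4.1(i), we may subtract from each factor $k$ its mean over $B_{3\ell}(y)$. Since $|\nabla k(y)|\lesssim1/|y|$, Poincaré's inequality gives $|T(y)|\lesssim\langle y\rangle^{-3}$. Lemma 4.1(i) also gives $\int T=0$. Therefore
$$\Big|\int kT\Big|=\Big|\int(k-k(e_1))T\Big|\lesssim\int\big|\log|y|\big|\,\langle y\rangle^{-3}\,dy<\infty.$$
Thus $\|\varphi\|_4^4\lesssim\|\varphi\|_2^4+\varepsilon^4\lesssim\delta^4$. ∎

Since $\Gamma=V\sigma_3\varphi+\partial_k(\partial_k\varphi\,\sigma_3\varphi)$, we can write $\psi=\psi_1+\psi_2$ with
$$\psi_1=(1-\Delta)^{-1}(V\sigma_3\varphi-\Theta),\qquad\psi_2=(1-\Delta)^{-1}\partial_k(\partial_k\varphi\,\sigma_3\varphi).$$

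**Lemma 4.3 (Second corrector).** We have $\|\psi_1\|_2\lesssim\gamma\delta$ and $\|\nabla\psi_2\|_2\lesssim\delta$. The field
$$\mathfrak m:=(|\varphi|+|\psi|)(1+|\nabla\varphi|)+|\varphi|(|\Gamma|+|\nabla\psi|)$$
satisfies $\|\mathfrak m\|_2\lesssim\delta$. If $\nu=0$, then also $\|\mathfrak m\|_3\lesssim\delta$.

*Proof.* By Lemma 4.2 and Hölder's inequality, $\|\nabla\psi_2\|_2\lesssim\delta$ and $\|\psi_2\|_p\le C_p\delta$ for $p<4$. In the same way, the terms of $\mathfrak m$ that contain the factor $|\varphi|$ are $O(\delta)$ in $L^3(\Omega)$.

1. *The mean of $\psi_1$.* We have $\mathbb E[V\sigma_3\varphi]=\gamma^2\int\mathcal G(\varepsilon y)R(y)\,dy$, and $\mathcal G(x)=-\frac1{2\pi}\log|x|+c_0+O(|x|)$. If $\nu=0$, the mean is $\Theta+O(\gamma^2)$. If $\nu\ge1$, then $\int R=0$ and the mean is $\Theta+O(\varepsilon)$. So $|\mathbb E\psi_1|\lesssim\gamma\delta$.

2. *The variance of $\psi_1$.* Since $\mathcal G\in L^2$, it suffices to show that the covariance function of each product $V_a\varphi_b$ has $L^1(\mathbb R^2)$ norm $O(\gamma^2\delta^2)$. This function is the sum of two pairings and a fourth cumulant.

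   - The first pairing is the product of the covariances of $V_a$ and of $\varphi_b$. Its $L^1$ norm is at most $C\gamma^2\|\varphi\|_2^2$.
   - The second is a product of two cross-covariances of $V_a$ and $\varphi_b$. By Plancherel's theorem, its $L^1$ norm is at most $C\gamma^4\int s(\varepsilon\xi)^2\langle\xi\rangle^{-4}d\xi$. This is $O(\gamma^4)$ for $\nu=0$ and $O(\varepsilon^2)$ for $\nu\ge1$.
   - The cumulant at $x=\varepsilon y$ is $\gamma^4\iint c_4(0,y',y,y+y'')\,\mathcal G(\varepsilon y')\,\mathcal G(\varepsilon y'')\,dy'dy''$. It vanishes for $|x|>3\ell\varepsilon$. It is bounded for $\nu=0$, because $\gamma^2\log(1/\varepsilon)=1$. It is bounded for $\nu\ge1$, because Lemma 4.1(i) lets us subtract $\mathcal G(\varepsilon e_1)$ from both kernels. So its $L^1$ norm is $O(\varepsilon^2)$.

   Hence $\|\psi_1\|_2\lesssim\gamma\delta$.

3. *The term $|\psi|(1+|\nabla\varphi|)$.* Let $\nu=0$. Then $\|\psi_1\|_2\lesssim\delta^2$, and $\psi_1=\psi-\psi_2$ is bounded in every $L^p(\Omega)$. Interpolation gives $\|\psi\|_{7/2}\lesssim\delta$, and Hölder's inequality gives the bound in $L^3(\Omega)$.

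   Let $\nu\ge1$. Apply (3.5) to (4.3) with $\theta=\chi|\psi|$, where $\chi$ is a fixed cutoff, and take expectations. This gives
$$\big\||\psi||\nabla\varphi|\big\|_2\lesssim\|\psi\|_2+\big\||\varphi|(|\psi|+|\nabla\psi|)\big\|_2\lesssim\delta.\qquad∎$$

### 4.3. Resolvent estimates

For a unit lattice square $\square$, let $3\square$ be the concentric square of side $3$. Put $N_\square=1+\|\varphi\|_{W^{1,4}(3\square)}^2$ if $\nu=0$, and $N_\square=1$ otherwise. By Lemma 4.2, each moment of $N_\square$ is bounded uniformly in $\varepsilon$.

**Lemma 4.4 (Weighted invertibility).** Let $e\in H^2$ solve $(\mathsf H_\varepsilon-z)e=g_0+\nabla\cdot g_1$, with $g=(g_0,g_1)\in L^2$. Then
$$\|\nabla e\|_{L^2(\square)}\lesssim N_\square\|e\|_{L^2(3\square)}+\|g\|_{L^2(3\square)},\qquad\|e\|^2\lesssim\sum_\square N_\square^2\|g\|_{L^2(\square)}^2.$$

*Proof.* Let $\chi$ be a cutoff for $\square$ in $3\square$, and put $v=\chi e$. Following [DGJ, §5.1], we use $\sigma_3$ as a multiplier. Testing with $\sigma_3\chi^2e$ gives
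$$\|v\|_{H^1}^2\lesssim\|e\|_{L^2(3\square)}^2+\|g\|_{L^2(3\square)}^2+|\langle\rho Vv,\sigma_3v\rangle|.$$
If $\nu\ge1$, the last term is $O(\|v\|\|v\|_{H^1})$ by Lemma 4.1(ii). If $\nu=0$, use $V=\varphi-\nabla\cdot\nabla\varphi$ and $\|v\|_{L^4}^2\lesssim\|v\|\|v\|_{H^1}$. The term is then $O(N_\square^{1/2}\|v\|^{1/2}\|v\|_{H^1}^{3/2})$. Young's inequality proves the first bound.

The operator $\mathsf H_\varepsilon$ is self-adjoint on $H^2$. Let $w=(\mathsf H_\varepsilon-\bar z)^{-1}e$, so that $\|w\|\lesssim\|e\|$. The first bound, applied to $w$, gives $\sum_\square N_\square^{-2}\|w\|_{H^1(\square)}^2\lesssim\|e\|^2$. The second bound now follows from $\|e\|^2=\langle g_0,w\rangle-\langle g_1,\nabla w\rangle$. ∎

*Proof of Theorem B.*

1. *The approximate solution.* Let $u_\varepsilon=(\mathsf H_\varepsilon-z)^{-1}f$ and $u_0=(\mathsf H_0-z)^{-1}f$. Since $R(y)^*=R(-y)$, the matrix $\Theta$ is Hermitian, and $\|u_0\|_{H^2}\lesssim\|f\|$. Put
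$$\tilde u=u_0+\beta^{-1}\sigma_3\varphi\,\rho u_0+\beta^{-2}\sigma_3\psi\,\rho^2u_0\in H^2,\qquad e=u_\varepsilon-\tilde u.$$
We write $\equiv$ for equality modulo terms $g_0+\nabla\cdot g_1$ with
$$|g|\lesssim\mathfrak m\,(|u_0|+|\nabla u_0|+|\nabla^2u_0|).$$
Let $Z\in\{\varphi,\psi\}$ and $h=\rho^ju_0$. Since $\Delta(Zh)=(\Delta Z)h+2\nabla\cdot(Z\nabla h)-Z\Delta h$, we have
$$(\mathsf H_*-z)(\beta^{-1}\sigma_3Zh)\equiv-(Z-\Delta Z)h.$$
Also $(\mathsf H_*-z)u_0=f-\beta^{-1}\Theta\rho^2u_0$. Therefore
$$(\mathsf H_\varepsilon-z)\tilde u-f\equiv\beta^{-1}(V\sigma_3\varphi-\Gamma)\rho^2u_0+\beta^{-2}V\sigma_3\psi\,\rho^3u_0.$$
Both terms on the right are $\equiv0$, because
$$V\sigma_3\varphi-\Gamma=-\partial_k(\partial_k\varphi\,\sigma_3\varphi),\qquad V\sigma_3\psi=\varphi\sigma_3(\Gamma-\Theta)-\partial_k(\partial_k\varphi\,\sigma_3\psi-\varphi\sigma_3\partial_k\psi).$$

2. *The upper bound.* By Lemma 4.3 and Hölder's inequality, $\mathbb E[N_\square^2\mathfrak m(x)^2]\lesssim\delta^2$. Lemma 4.4 then gives
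$$\mathbb E\|e\|^2\lesssim\delta^2\|f\|^2,\qquad\mathbb E\|\nabla e\|_{L^2(\square)}\lesssim\delta\|f\|.\tag{4.4}$$
Since $\mathbb E\|\tilde u-u_0\|^2\lesssim\delta^2\|f\|^2$, the upper bound follows.

3. *Increments.* Let $\mathcal E$ be the annealed norm in Theorem B. Choose a ball $B$ such that $\rho$ does not vanish on the closure of $2B$. For each of the two basis vectors $v\in\mathbb C^2$, fix $u_0\in H^2$ with $\rho u_0=v$ on $2B$, and take $f=(\mathsf H_0-z)u_0$. On $2B$,
$$\beta^{-1}\sigma_3\varphi v=(u_\varepsilon-u_0)-e-\beta^{-2}\rho\,\sigma_3\psi v.$$
Take the increment of this identity by a small vector $t$, and its norm in $L^1(B\times\Omega)$. Put $X_t:=\varphi(t)-\varphi(0)$. By (4.4) and Hölder's inequality,
$$\frac{\|X_t\|_2^3}{\|X_t\|_4^2}\le\|X_t\|_1\lesssim\mathcal E+|t|\delta+\|\psi(t)-\psi(0)\|_2.\tag{4.5}$$

4. *The lower bound for $\nu\ge1$.* The frequencies $|\xi|\ge\varepsilon^{-3/4}$ carry a fixed fraction of the integral (4.1). For such $\xi$, the mean of $|e^{i\xi\cdot t}-1|^2$ over $|t|\le\varepsilon^{3/4}$ is bounded below. So there is $t$ with $|t|\le\varepsilon^{3/4}$ and $\|X_t\|_2\gtrsim\delta$. By Lemma 4.2, $\|X_t\|_4\lesssim\delta$. Moreover,
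$$\|\psi(t)-\psi(0)\|_2\le|t|\,\|\psi\|_2^{1/2}\|\Delta\psi\|_2^{1/2}\lesssim\varepsilon^{3/4}\delta^{1/2}=o(\delta).$$
So (4.5) gives $\mathcal E\gtrsim\delta$.

5. *The lower bound for $\nu=0$.* Put $n(t)=\|\mathcal G(\cdot+t)-\mathcal G\|$. For fixed $t$, dominated convergence gives $\delta^{-1}\|X_t\|_2\to2\pi s(0)^{1/2}n(t)$. By (4.2), $\|X_t\|_4\lesssim\delta\,n(t)$. By Lemma 4.3, $\|\psi(t)-\psi(0)\|_2\lesssim\delta^2+|t|\delta$. So (4.5) gives
$$\liminf_{\varepsilon\to0}\mathcal E/\delta\ge c\,n(t)-C|t|,$$
with $c,C$ independent of $t$. Since $\mathcal G$ is radial and not in $H^1(\mathbb R^2)$, we have $n(t)/|t|\to\infty$ as $t\to0$. The right side is therefore positive for small $t$. ∎

**Remark 4.5 (Examples).** All three cases occur. Let $W=\sum_p\xi_pw(\cdot-p)$, where $p$ runs over a Matérn hard-core process and $w\in C_c^\infty(\mathbb R^2;\mathbb R)$. Let the marks $\xi_p$ be i.i.d., bounded, centred Hermitian matrices. Then $s$ is a multiple of $|\hat w|^2$. So $\nu$ is the order of vanishing of $\hat w$ at zero, capped at $2$.

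Suppose instead, as in [DGJ, §5.5], that $W=\nabla\cdot\Phi$ with $\Phi$ bounded, stationary, centred, curl-free and of finite range. Then $\Phi_k$ has the continuous spectral density $\xi_k^2|\xi|^{-4}s(\xi)$. It vanishes on the line $\xi_k=0$, hence at the origin. So $s(\xi)=o(|\xi|^2)$, which means $\nu=2$, and the exact rate is $\varepsilon$.

# Part III. Limits

## 5. What Is Not Proved

**Systems and symmetry.** The proof of Theorem C uses the De Giorgi–Nash–Moser theorem, so it covers scalar equations only. For systems, Theorem A(ii) determines the corrected error, but not the $L^2$ error of the state alone. For nonsymmetric $a$ we determine the sum $\mathcal E_\varepsilon(a)+\mathcal E_\varepsilon(a^T)$, not its two terms separately.

**The spectral measures.** Theorem C does not compute $\mu_G$ and $\mu_q$ for a given model. In particular, we do not decide which finite-range media in two dimensions exhibit the logarithmic factor.

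**Potentials.** Theorem B requires a finite range of dependence in the strict sense. Randomly shifted lattice alloys have this property only conditionally on the shift, and they are not covered as stated.
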